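\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\St}{\mathbb S}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
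\newcommand{\db}{\bar\partial}

\title[Kirchhoff's Formula for Length-Weighted SLE]{Kirchhoff's Formula for $\SLE_{8/3}$ Weighted by Natural Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weight a pair of disjoint $\SLE_{8/3}$ curves by $e^{\lambda\ell}$, where $\ell$ is their natural length. This is the conjectural scaling limit of near-critical self-avoiding walks, and it is expected to approach the dense phase, described by $\SLE_8$, as $\lambda\to\infty$. We compute the connection probability in this limit for rectangles with rounded corners. As the rounding is removed, the odds of the two link patterns tend to the ratio of the sides. This is the value for the uniform spanning tree and for $\SLE_8$. The proof rests on an exact identity, valid for every $\lambda$: the force between the curves in one link pattern equals the force in the other, turned through a right angle.
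\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be the interior of an analytic Jordan curve, and let $a_1,\dots,a_4\in\partial D$ be in counterclockwise order, with indices modulo $4$. Write $I_j$ for the open arc from $a_j$ to $a_{j+1}$. Let $\mu_j$ be the law of a chordal $\SLE_{8/3}$ curve $\gamma_j$ in $D$ from $a_j$ to $a_{j+1}$, multiplied by $H_D(a_j,a_{j+1})^{5/8}$, where $H_D$ is the boundary Poisson kernel. Let $M_j$ be the restriction of $\mu_j\otimes\mu_{j+2}$ to disjoint pairs, and let $\Gamma$ be the union of the two curves. Thus $M_1=M_3$ and $M_2=M_4$ describe the two link patterns.

Lawler and Rezaei \cite{LR} constructed the natural length of SLE as its Minkowski content. Building on \cite{OAI}, Zhan \cite{ZH} identified it with a multiple of a Hausdorff measure, whose gauge for $\kappa=8/3$ is $r^{4/3}(\log\log(1/r))^{1/3}$. We denote this multiple by $\ell$; it is a Borel measure on $\CC$. Zhan \cite{ZE} then proved that natural length has all exponential moments. For $\lambda\in\RR$ we may therefore put
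\[
 Z_j(\lambda)=\int e^{\lambda\ell(\Gamma)}\,dM_j,\qquad
 p_\lambda=\frac{Z_1(\lambda)}{Z_1(\lambda)+Z_2(\lambda)} .
\]
So $p_\lambda$ is the probability that $a_1$ is linked to $a_2$ in the weighted model.

Critical self-avoiding walk is conjectured to converge to $\SLE_{8/3}$ \cite{LSWsaw}, and the weight $e^{\lambda\ell}$ corresponds to a near-critical change of the fugacity. For supercritical fugacity, Smirnov \cite[Conjecture 3]{Sm06} predicts the limit $\SLE_8$. Makarov and Smirnov \cite[Question 4.12]{MS} ask whether the passage between these two regimes can be seen in near-critical models. Duminil-Copin, Kozma and Yadin \cite{DKY} showed that supercritical walks fill space. Cai, Li, Shiraishi and Xia \cite{CLSX} recently proved space filling for a near-critical loop-erased walk. Neither result identifies a limiting probability. Here we find one, and it has the $\SLE_8$ value.

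\begin{theorem}\label{thm:main}
Write $z=x+iy$. Every limit point $p$ of $p_\lambda$ as $\lambda\to\infty$ satisfies
\begin{equation}\label{eq:main}
 \bigl|p\,\Re(a_2-a_1)-(1-p)\,\Im(a_3-a_2)\bigr|
 \le p\int_{I_2\cup I_4}|dx|+(1-p)\int_{I_1\cup I_3}|dy| .
\end{equation}
In particular, let $D_n$ be convex analytic domains converging in the Hausdorff metric to $(0,L_1)\times(0,L_2)$, with marked points converging to $0$, $L_1$, $L_1+iL_2$, $iL_2$. Then
\begin{equation}\label{eq:kirchhoff}
 \lim_{n\to\infty}\ \limsup_{\lambda\to\infty}\
 \Bigl|p_\lambda(D_n)-\frac{L_2}{L_1+L_2}\Bigr|=0 .
\end{equation}
\end{theorem}

The limiting odds $L_2/L_1$ are the electrical resistance between the horizontal sides. By Kirchhoff's theorem, this is the limiting ratio of the numbers of spanning-tree configurations whose Peano curves realize the two link patterns. It is also the ratio of the two $\SLE_8$ partition functions \cite{LSWust,LPW}. At $\lambda=0$, by contrast, the odds decay like $e^{-2\pi L_1/L_2}$. We do not prove that the curves converge to $\SLE_8$, and in general domains we obtain only the bound \eqref{eq:main}.

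Theorem \ref{thm:main} is deduced from an identity at fixed $\lambda$. Let $n$ be the outward unit normal of $\partial D$. Put $v\cdot n=\Re(v\bar n)$ and $g(z)=\prod_k|z-a_k|^2$. Call $v$ \emph{admissible} if it is holomorphic near $\overline D$, vanishes at every $a_k$, and $(v\cdot n)/g$ is bounded on $\partial D$.

\begin{theorem}\label{thm:identity}
For every $\lambda\in\RR$ there are finite positive measures $\nu_1,\dots,\nu_4$ on $\partial D$, with $\nu_j(I_{j+2})=0$, such that the functionals
\[
 K_j(v)=\int e^{\lambda\ell(\Gamma)}\Bigl(\frac{4\lambda}3\int_{\gamma_j}\Re v'\,d\ell
 -\frac58\Re\bigl(v'(a_j)+v'(a_{j+1})\bigr)\Bigr)dM_j-\int\frac{v\cdot n}{g}\,d\nu_j
\]
satisfy $K_{j+2}(v)=-K_j(v)$ for all admissible $v$, and
\begin{equation}\label{eq:identity}
 K_{j+1}(iv)=K_j(v)\qquad\text{whenever $v$ and $iv$ are admissible.}
\end{equation}
\end{theorem}

One should think of $\nu_j/g$ as the pressure of $\gamma_j$ on $\partial D$, and of $K_j$ as the force between the two curves. For large $\lambda$ the total pressure on $\partial D$ becomes uniform. In a rectangle, the force between the curves is then proportional to $L_1Z_1$ in one link pattern and to $L_2Z_2$ in the other, and \eqref{eq:identity} makes these equal.

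The identity was suggested by Saleur's description of polymers through $N=2$ supersymmetry \cite{Sal}, whose spontaneous breaking in the dense phase is studied in \cite{FSZ}. It plays the part of color switching in Smirnov's proof of Cardy's formula \cite{Sm01}. The variation of $\SLE_{8/3}$ under changes of the domain goes back to \cite{FW,DRC}, and the use of contour integrals of SLE martingales follows \cite{Dub}.

\section{Notation and inputs}\label{sec:inputs}

For a simply connected domain $\Omega$ with prime ends $x,y$, let $\mu_\Omega=\mu_\Omega^{x,y}$ be the $\SLE_{8/3}$ law multiplied by $H_\Omega(x,y)^{5/8}$. Here $H_\Omega$ is conformally covariant and equals $|x-y|^{-2}$ in $\HH$ and in $\DD$. At a rough prime end it is computed in a fixed local conformal coordinate. The measure $\mu_\Omega$ is reversible. If $\Omega'\subset\Omega$ is simply connected and agrees with $\Omega$ near $x$ and $y$, then $\mu_{\Omega'}$ is the restriction of $\mu_\Omega$ to curves in $\Omega'$ \cite{LSWr}.

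Let $U\subset D$ be a closed region bounded by an analytic Jordan curve. An \emph{arm} is a curve from $\partial D$ stopped when it first meets $U$. The domain Markov property, together with \cite[Section 5]{LSWr} and \cite{SW}, gives a measure $m_x$ on arms from $x$ such that
\begin{equation}\label{eq:markov}
 \mu_\Omega^{x,y}\big|_{\{\gamma\cap U\neq\varnothing\}}
 =\int_{\{\eta\subset\Omega\}} m_x(d\eta)\,\mu_{\Omega\setminus\eta}^{\mathrm{tip},y}.
\end{equation}
The same $m_x$ serves for all $y$ and all $\Omega\subset D$ that agree with $D$ near $x$. Applying this at the four ends gives
\begin{equation}\label{eq:arms}
 M_j\big|_{\{\text{both curves meet }U\}}=\int m(d\eta)\,M_j^\eta .
\end{equation}
Here $\eta$ is a union of four disjoint arms, and $M_j^\eta$ is the two-curve measure in $D\setminus\eta$ with the tips as marked points. The measure $m$ is the product of the $m_{a_k}$ restricted to disjoint arms, so \emph{it does not depend on $j$}.

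Write $H_{kl}$ for the kernel between the $k$th and $l$th marked points. In any simply connected domain the mass of $M_1$ is \cite{Dub,KL}
\begin{equation}\label{eq:mass}
 |M_1|=(H_{12}H_{34})^{5/8}\,\frac{\xi^{3/4}\mathsf F(\xi)}{\mathsf F(1)},\qquad
 \xi=\Bigl(\frac{H_{13}H_{24}}{H_{23}H_{41}}\Bigr)^{1/2}\in(0,1),
\end{equation}
where $\mathsf F={}_2F_1(\frac32,-\frac12;3;\cdot)$ is positive and $C^1$ on $[0,1]$.

We need two hitting estimates. For $\SLE_{8/3}$ in $D$ from $x$ to $y$, the one-point case of \cite[Theorem 1.1]{RZ} gives
\begin{equation}\label{eq:onepoint}
 \PP[\dist(z,\gamma)\le r]\le C\,\frac{r^{2/3}(r+\dist(z,\partial D))^{4/3}}{\dist(z,\{x,y\})^2}.
\end{equation}
For two curves and $z\in D$, \cite[Theorem 1.1]{Z2} gives
\begin{equation}\label{eq:fourarm}
 M_j[\text{both curves meet }\overline B(z,r)]\le C\bigl(r/\dist(z,\partial D)\bigr)^{35/12}.
\end{equation}

The measure $\ell$ satisfies $\ell(f(K))=\int_K|f'|^{4/3}d\ell$ for conformal $f$ \cite[Lemma 3.1]{ZH}. If $\psi$ is continuous, and $b\in C^1[0,\infty)$ vanishes on $[1,\infty)$, then as $\delta\downarrow0$,
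\begin{equation}\label{eq:minkowski}
 \delta^{-2/3}\int\psi(z)\,b\Bigl(\frac{\dist(z,\gamma)}\delta\Bigr)dA(z)
 \longrightarrow\frac23\int_0^1b(s)s^{-1/3}ds\int_\gamma\psi\,d\ell\quad\text{in }L^1,
\end{equation}
where $A$ is area. For $\psi$ compactly supported in $D$ this follows from \cite[Theorem 3.1]{LR} and conformal covariance. The neighborhood of $\partial D$ is controlled by \eqref{eq:onepoint}. The next statement is the case $\kappa=8/3$ of \cite[Theorem 1.1]{ZE}.

\begin{theorem}\label{thm:exp}
There are $c,C>0$ such that $\SLE_{8/3}$ in $\HH$ from $0$ to $\infty$ satisfies
$\EE\exp\{c\,\ell(\gamma\cap V)^3/(\diam V)^4\}\le C$
for every bounded Borel set $V\subset\HH$ of positive diameter.
\end{theorem}

Finally, we use Werner's construction of $\SLE_{8/3}$ from Brownian excursions \cite{W,LSWr}. Let $I$ be one of the two boundary arcs of $\Omega$ between $x$ and $y$. Take a Poisson process of excursions in $\Omega$ with both ends on $I$, whose intensity is a suitable universal multiple of the excursion measure. Consider the component of the complement of these excursions that is adjacent to the other arc. Its boundary in $\Omega$ is an $\SLE_{8/3}$ curve from $x$ to $y$.

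\section{The free energy is proportional to area}

In this section a \emph{marked domain} $D$ is an analytic Jordan domain with $2N$ marked points, where $N\in\{1,2\}$. We let $\Gamma$ be the $\SLE_{8/3}$ curve if $N=1$, and the pair with law $M_1/|M_1|$ if $N=2$. For $\lambda\ge0$ put
\[
 \cZ_D(\lambda;V)=\EE e^{\lambda\ell(\Gamma\cap V)},\qquad \cZ_D(\lambda)=\cZ_D(\lambda;D).
\]
Let $\overline f(D)$ and $\underline f(D)$ be the upper and lower limits of $\lambda^{-3/2}\log\cZ_D(\lambda)$ as $\lambda\to\infty$.

Given $z\in\overline D$, map $D$ to $\HH$ so that the endpoint of the curve farther from $z$ goes to $\infty$. Theorem \ref{thm:exp} and Young's inequality then give
\begin{equation}\label{eq:ball}
 \log\cZ_D(\lambda;B(z,r))\le C+C\lambda^{3/2}r^2 .
\end{equation}
For $N=2$ we also use $M_1\le\mu_1\otimes\mu_3$. By H\"older's inequality, $\overline f(D)<\infty$. The $r$-neighborhood $V_r$ of $\partial D$ is covered by $O(1/r)$ disks of radius $2r$, so H\"older's inequality also gives $\log\cZ_D(\lambda;V_r)\le C+C\lambda^{3/2}r^{1/2}$. One more application shows that $\overline f(D)$ and $\underline f(D)$ are the suprema, over compact $K\subset D$, of the corresponding limits for $\cZ_D(\lambda;K)$.

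We shall join the curves of several domains into one curve. Call the arc $G$ from $a_{2N}$ to $a_1$ the \emph{gate}. Let $W_\rho$ be the component of
\[
 \{z\in D\setminus\Gamma:\dist(z,\partial D\setminus G)>\rho\}
\]
adjacent to the midpoint of $G$, and put $\Gamma^\rho=\Gamma\cap\partial W_\rho$.

\begin{lemma}\label{lem:visible}
For compact $K\subset D$ and $\sigma>1$ there are $\rho,c>0$ such that
$\EE e^{\sigma\lambda\ell(\Gamma^\rho)}\ge c\,\cZ_D(\lambda;K)$ for all $\lambda\ge0$.
\end{lemma}

\begin{proof}
Let $\phi:D\to\DD$ be conformal and put $D_\varepsilon=\{|\phi|<1-\varepsilon\}$. Explore the arms from all $2N$ ends to $\overline{D_\varepsilon}$. With positive probability they all exist and have diameter at most $\sqrt\varepsilon$; we work on this event. Let $D'$ be the component containing $D_\varepsilon$ of $D_{\varepsilon/2}$ minus the arms, marked at the tips. As $\varepsilon\to0$, the marked domain $D'$ converges to $D$ in the Carath\'eodory sense, uniformly over the arms.

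If $N=2$, we modify $D'$ so that its modulus equals that of $D$. Remove from it a disk of radius $s\in[0,s_0]$ centered at the midpoint of either $I_1$ or $I_2$. In $D$, these two operations with $s=s_0$ change the modulus strictly and in opposite directions. By continuity in $s$, one of the choices gives the modulus of $D$ once $\varepsilon$ is small.

In both cases we obtain a conformal map $f:D\to D'$ taking the marked points to the tips. If $s_0$ and then $\varepsilon$ are small, we can choose it with $|f'|^{4/3}\ge1/\sigma$ on $K$. Given the arms, the remaining curves stay in $D'$ with a positive probability that does not involve $\lambda$. On that event they are distributed as the image under $f$ of a copy of $\Gamma$.

These remaining curves lie on the boundary of one component of their complement in $D'$, namely the one facing the gate. A radial segment joins this component to the midpoint of $G$. Hence they are contained in $\Gamma^\rho$ when $\rho$ is a small multiple of $\varepsilon$. Conformal covariance of $\ell$ finishes the proof.
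\end{proof}

\begin{lemma}\label{lem:glue}
Let $D,D_1,\dots,D_m$ be marked domains such that the $\overline{D_i}$ are disjoint subsets of $D$. Let $K_i\subset D_i$ be compact and $\sigma>1$. There is $C$ such that, for $k=1$ and all $\lambda\ge0$,
\begin{equation}\label{eq:glue}
 \log\cZ_D(\sigma k^{4/3}\lambda)\ge k^2\Bigl(\sum_i\log\cZ_{D_i}(\lambda;K_i)-C\Bigr).
\end{equation}
If $\overline{D_i}\subset(0,1)^2$ for all $i$ and $[0,1]^2\subset D$, then \eqref{eq:glue} holds for all integers $k\ge1$ with one constant $C$.
\end{lemma}

\begin{proof}
Suppose that $D$ carries two curves. Draw a crosscut from $I_2$ to $I_4$ so close to $I_3$ that all the given sets lie on the side of $I_1$. Confining each curve to its own side costs a constant factor. So it suffices to treat one curve from $a_1$ to $a_2$ in a Jordan domain, again called $D$.

First let $k=1$. Choose a piecewise smooth finite tree $\cT\subset D$, attached to $I_1$ at one point, whose intersection with $\overline{D_i}$ is $\partial D_i\setminus G_i$. Here $G_i$ is the gate of $D_i$. Conditioning the curve to stay in $\Omega=D\setminus\cT$ costs a constant factor. Join the midpoint of each gate to $\partial D\setminus\overline{I_1}$ by a path outside the $D_i$ that avoids $\cT\cup\overline{I_1}$. Take $\rho$ small enough for Lemma \ref{lem:visible}, and so small that these paths and the sets $W_\rho$ of the $D_i$ stay at distance greater than $\rho$ from $\cT\cup I_1$.

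Construct the curve in $\Omega$ from Poisson excursions with ends on $\cT\cup I_1$. To each $D_i$ assign the excursions that stay in $D_i$ and have both ends on its first arc, or, if it carries two curves, both ends on its third arc. These families are independent, and they generate independent $\SLE_{8/3}$ curves in the $D_i$. When $D_i$ carries two curves, we require them to be disjoint, which has positive probability. We get independent copies $\Gamma_i$ of the configurations in the $D_i$.

With positive probability, independently of the $\Gamma_i$, every unassigned excursion has diameter less than $\rho$. Then no excursion meets the chosen paths or the sets $W_\rho$. So the curve in $\Omega$ contains every $\Gamma_i^\rho$. Since $\ell$ is a measure, its length is at least $\sum_i\ell(\Gamma_i^\rho)$, and Lemma \ref{lem:visible} gives \eqref{eq:glue}.

For general $k$, divide $[0,1]^2$ into $k^2$ cells and put a copy of the pattern, scaled by $1/k$, in each cell. Build $\cT$ from a fixed arc joining $I_1$ to $0$, the left side of the square, the bottom edges of all cells, and in each cell a copy of one tree attached to its bottom edge. The paths from the gates leave the square to the right along the rows. The probability of avoiding $\cT$ is bounded below uniformly in $k$. The excursions of diameter at least $\rho/k$ have total intensity $O(k^2)$, since each cell contributes $O(1)$ and the fixed arcs contribute $O(k)$. The same argument and scaling now give \eqref{eq:glue}.
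\end{proof}

\begin{proposition}\label{prop:pressure}
There is $\Pi\in(0,\infty)$ such that $\lambda^{-3/2}\log\cZ_D(\lambda)\to\Pi A(D)$ for every marked domain $D$.
\end{proposition}

\begin{proof}
The ratio $\underline f(D)/A(D)$ is invariant under similarities. Lemma \ref{lem:glue} with $k=1$ gives $\underline f(D)\ge\sum_i\underline f(D_i)$. By Vitali's covering theorem, finitely many disjoint scaled copies of any marked domain fill almost all the area of any other. Hence the ratio is a finite constant $\Pi$.

Fix $\lambda$ and let $k\to\infty$ in \eqref{eq:glue}. Since $\cZ_D$ is increasing,
\[
 \Pi A(D)\ge(\sigma\lambda)^{-3/2}\Bigl(\sum_i\log\cZ_{D_i}(\lambda;K_i)-C\Bigr).
\]
If $K_1$ has interior, the right side is positive for large $\lambda$ by Jensen's inequality. So $\Pi>0$.

Now let $\lambda\to\infty$ along a sequence realizing the upper limit for $i=1$. Then let $K_i\uparrow D_i$ and $\sigma\downarrow1$. This gives $\Pi A(D)\ge\overline f(D_1)+\Pi\sum_{i>1}A(D_i)$. With $D_1$ fixed, both $A(D)$ and $\sum_iA(D_i)$ can be taken arbitrarily close to $1$. Thus $\overline f(D_1)\le\Pi A(D_1)$, and $D_1$ is arbitrary up to similarity.
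\end{proof}

Let $\EE_\lambda$ denote expectation for the law weighted by $e^{\lambda\ell(\Gamma)}/\cZ_D(\lambda)$.

\begin{corollary}\label{cor:density}
If $v$ is holomorphic near $\overline D$, then
\begin{equation}\label{eq:lln}
 \lim_{\lambda\to\infty}\frac43\lambda^{-1/2}\,\EE_\lambda\int_\Gamma\Re v'\,d\ell=\Pi\int_{\partial D}v\cdot n\,ds .
\end{equation}
Moreover, for $z\in\overline D$ and $r>0$,
\begin{equation}\label{eq:density}
 \limsup_{\lambda\to\infty}\lambda^{-1/2}\,\EE_\lambda\,\ell(\Gamma\cap B(z,r))\le Cr^{4/3}.
\end{equation}
\end{corollary}

\begin{proof}
For small real $t$, the map $z+tv(z)$ takes $D$ conformally onto a marked domain $D^t$. Since $|1+tv'|^{4/3}\ge1+\frac43t\Re v'$, Jensen's inequality gives
\[
 \log\cZ_{D^t}(\lambda)-\log\cZ_D(\lambda)\ge\frac43t\lambda\,\EE_\lambda\int_\Gamma\Re v'\,d\ell .
\]
Also $A(D^t)-A(D)=t\int v\cdot n\,ds+O(t^2)$. Divide by $\lambda^{3/2}$, apply Proposition \ref{prop:pressure}, and let $t\to0$ from both sides. This proves \eqref{eq:lln}.

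For $B=B(z,r)$ and $s>0$, the Jensen and Cauchy--Schwarz inequalities give
\[
 2s\,\EE_\lambda\ell(\Gamma\cap B)\le\log\cZ_D(2\lambda)+\log\cZ_D(2s;B).
\]
Taking $s=\lambda r^{-4/3}$ and using \eqref{eq:ball} yields \eqref{eq:density}.
\end{proof}

\section{Variation of the domain}\label{sec:variation}

Let $\Omega$ be simply connected, with locally connected boundary, and contained in a fixed bounded set. Let $\gamma$ be $\SLE_{8/3}$ in $\Omega$ from $x$ to $y$. Let $f$ map $\St=\{0<\Im z<\pi\}$ conformally onto $\Omega$, with $f(-\infty)=x$ and $f(+\infty)=y$. Put
\[
 \theta=\Im f^{-1},\qquad Q_\Omega=\bigl((f^{-1})'\bigr)^2,\qquad
 \cE(V)=\int_{V\cap\Omega}|\nabla\theta|^2dA,\qquad J=\sup_{f^{-1}(\gamma)}|f'| .
\]
Thus $|Q_\Omega|=|\nabla\theta|^2$, and $\cE(V)$ is the area of $f^{-1}(V)$.

\begin{lemma}\label{lem:energy}
\textup{(i)} If $B(w,2r)$ meets at most one of the two boundary arcs between $x$ and $y$, then $\cE(B(w,r))\le C$.

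\textup{(ii)} $\EE J^2\le C$.

\textup{(iii)} If $|x-w|\le R/4$ and $E$ is the event that $\gamma$ leaves $B(w,R)$, then
\[
 \PP[E]\le C\cE\bigl(\CC\setminus B(w,R/2)\bigr),\qquad \EE J\le CR+C\,\PP[E]^{1/2}.
\]
\end{lemma}

\begin{proof}
In (i), either $\theta$ or $\pi-\theta$, extended by zero, is a nonnegative subharmonic function on $B(w,2r)$ bounded by $\pi$. Caccioppoli's inequality gives the bound.

Decompose $\St$ into Whitney squares $S$ of side $s_S$, so small that $\diam f(S)\le\dist(f(S),\partial\Omega)/10$. The restriction formula gives $\PP[\gamma\cap f(S)\ne\varnothing]\le Cs_S^2$. By Koebe's theorem,
\begin{equation}\label{eq:whitney}
 \PP[\gamma\cap f(S)\ne\varnothing]\,\sup_S|f'|^2\le CA(f(S)).
\end{equation}
Summing over $S$ proves (ii).

If $f(S)$ meets the complement of $B(w,R)$, it is disjoint from $B(w,R/2)$. Summing $Cs_S^2$ over these squares proves the first bound in (iii). If $f(S)$ meets $B(w,R)$, it lies in $B(w,2R)$, so \eqref{eq:whitney} gives $\EE[J^2;E^c]\le CR^2$. On $E$ use (ii) and the Cauchy--Schwarz inequality.
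\end{proof}

We first work with a smoothed length. Fix a smooth $b\ge0$, vanishing on $[1,\infty)$, with $\frac23\int_0^1 b(s)s^{-1/3}ds=1$. A \emph{test functional} is a function of compact sets of the form
\[
 F(K)=\Phi(\ell^\delta(K)),\qquad \ell^\delta(K)=\delta^{-2/3}\int b\bigl(\dist(z,K)/\delta\bigr)\,dA(z),
\]
where $\Phi\ge0$ is $C^1$, and $\Phi$ and $\Phi'$ are bounded. Such an $F$ is Lipschitz for the Hausdorff metric on subsets of a bounded set.

Let $K$ be compact and disjoint from $\Omega$. Let $u$ be a continuous vector field on $\gamma$ vanishing at $x$ and $y$. Almost every point has a unique nearest point in $\gamma\cup K$. Hence the derivative
\[
 F'(u)=\frac d{dt}\Big|_{t=0}F\bigl((\mathrm{id}+tu)(\gamma)\cup K\bigr)
\]
exists, is real linear in $u$, and is bounded by $C_F\sup|u|$.

\begin{lemma}\label{lem:variation}
Let $v\in C_c^\infty(\CC)$ be holomorphic near $x$ and $y$ and vanish at these points. Let $\psi_t$ be its flow. Then
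\begin{equation}\label{eq:variation}
 \cD(v):=\frac d{dt}\Big|_{t=0}\int F(\gamma\cup K)\,d\mu_{\psi_t(\Omega)}=\int\bigl(h(v)F+F'(u)\bigr)\,d\mu_\Omega ,
\end{equation}
where
\[
 h(v)=-\frac58\Re\bigl(v'(x)+v'(y)\bigr)-\frac5{4\pi}\Re\int_\Omega\db v\,Q_\Omega\,dA .
\]
The field $u$ is real linear in $v$, and equals $v$ if $v$ is holomorphic in $\Omega$. With $\cE=\cE(\supp\db v)$,
\begin{equation}\label{eq:velocity}
 \sup_\gamma|u|\le\|v\|_\infty+C\|\db v\|_\infty(\cE+\sqrt\cE)\,J .
\end{equation}
\end{lemma}

\begin{proof}
The Beltrami coefficient of $\psi_t\circ f$ is $t\beta+O(t^2)$ uniformly, where $\beta=(\db v\circ f)\overline{f'}/f'$. It is supported in a fixed bounded part of $\St$. Let $w_t$ be the quasiconformal automorphism of $\St$ with this coefficient, fixing $\pm\infty$, such that $w_t(z)-z\to0$ at $-\infty$. Then $f_t=\psi_t\circ f\circ w_t^{-1}$ maps $\St$ conformally onto $\psi_t(\Omega)$.

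Extend $\beta$ by reflection to the cylinder $\CC/2\pi i\mathbb Z$. By the Ahlfors--Bers theorem \cite{AB}, $w_t$ is $C^1$ in $t$, and its derivative at $0$ is
\[
 \dot w(z)=\frac1\pi\int_{\CC/2\pi i\mathbb Z}\frac{\beta(\zeta)}{1-e^{\zeta-z}}\,dA(\zeta).
\]
The kernel is bounded apart from its simple pole, so $|\dot w|\le C\|\db v\|_\infty(\cE+\sqrt\cE)$. The velocity of $f_t$ at $t=0$ is $u\circ f=v\circ f-f'\dot w$, which gives \eqref{eq:velocity}.

If $w_t(z)-z\to s_t$ at $+\infty$, then
\[
 H_{\psi_t(\Omega)}(x,y)=H_\Omega(x,y)\,|\psi_t'(x)\psi_t'(y)|^{-1}e^{-s_t}.
\]
Since $\dot s_0=\frac2\pi\Re\int_\St\beta\,dA=\frac2\pi\Re\int_\Omega\db v\,Q_\Omega\,dA$, the logarithmic derivative of the total mass is $h(v)$.

Realize the curve in $\psi_t(\Omega)$ as $f_t(\widehat\gamma)$, where $\widehat\gamma=f^{-1}(\gamma)$. The formula for the velocity applies at every small time. By Lemma \ref{lem:energy}(ii), $\sup_{\widehat\gamma}|\partial_tf_t|$ is bounded in $L^2$. By \eqref{eq:whitney} and $v(x)=v(y)=0$, its part over $|\Re z|>k$ is small in $L^2$ for large $k$, uniformly in $t$. The rest of $\widehat\gamma$ is compact in $\St$, and there $\partial_tf_t$ is continuous. Therefore $\sup_{\widehat\gamma}|f_t-f-t\,u\circ f|=o(t)$ in $L^1$. As $F$ is Lipschitz, \eqref{eq:variation} follows.
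\end{proof}

Return to the pair $(\gamma_j,\gamma_{j+2})$. Given $\gamma_{j+2}$, let $\Omega$ be the component of $D\setminus\gamma_{j+2}$ adjacent to $I_j$, marked at $a_j$ and $a_{j+1}$. By restriction, $M_j=\int\mu_{j+2}(d\gamma_{j+2})\,\mu_\Omega$. Write $\cD_j(v)$ for \eqref{eq:variation} with $K=\gamma_{j+2}$. For $v\in C_c^\infty(D)$, define the force between the curves by
\[
 \Lambda_j(v;F)=\int\cD_j(v)\,d\mu_{j+2}.
\]
The integral converges by Lemma \ref{lem:energy}(i) and (ii).

\section{The force between unweighted curves}

For $F=1$, Lemma \ref{lem:variation} gives
\begin{equation}\label{eq:T}
 \Lambda_j(v;1)=-\frac5{4\pi}\Re\int\db v\,T_j\,dA,\qquad
 T_j(\zeta)=\int\mathbf 1_{\Omega}(\zeta)\,Q_\Omega(\zeta)\,dM_j .
\end{equation}
By Lemma \ref{lem:energy}(i), the last integral converges absolutely for almost every $\zeta$. These definitions make sense in any simply connected domain with four marked prime ends. The function $T_j$ is conformally covariant, with weight $5/8$ at the marked points and as a quadratic differential in $\zeta$.

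\begin{lemma}\label{lem:formula}
In $\HH$ with marked points $x_1<x_2<x_3<x_4$, put $P(z)=\prod_k(z-x_k)$ and $\Delta=\prod_{k<l}|x_k-x_l|$. Let $S_j$ be the analytic continuation of $|P|^{-3/2}$ from $I_{j+2}$ to both half-planes. For almost every $\zeta$,
\begin{equation}\label{eq:formula}
 T_j(\zeta)=\frac{\Delta^{3/4}}{8i\,P(\zeta)^2}\int_{\bar\zeta}^{\zeta}(\zeta-z)^4S_j(z)\,dz,
\end{equation}
where the path crosses the real axis in $I_{j+2}$.
\end{lemma}

\begin{proof}
Denote the right side by $\widehat T$. It has the same M\"obius covariance as $T_j$. So we may take $j=1$ and $x_4=\infty$. Run $\gamma_3$ from $x_3$ to $\infty$, with Loewner maps $g_t$ and driving function $U_t$. For points $z_k$ and real exponents $e_k$, It\^o's formula shows, as in \cite{SW}, that
\begin{equation}\label{eq:product}
 \prod_kg_t'(z_k)^{(2e_k^2+e_k)/3}(g_t(z_k)-U_t)^{e_k}\prod_{k<l}(g_t(z_k)-g_t(z_l))^{4e_ke_l/3}
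\end{equation}
is a local martingale.

Let $X_t$ be $\widehat T(\zeta)$ computed in $\HH_t=\HH\setminus\gamma_3[0,t]$, with the tip in place of $x_3$, divided by $H_{\HH_t}(\mathrm{tip},x_4)^{5/8}$. Take the exponents $\frac34,\frac34,-2,-\frac32$ at $x_1,x_2,\zeta,z$. The powers of $g_t'$ in \eqref{eq:product} are then $\frac58,\frac58,2,1$. Integrating in $z$ along a contour that avoids the curve, locally in time, shows that $X$ is a local martingale.

To estimate $X_t$, map $(\HH_t,\zeta)$ to $(\DD,0)$, and again call the marked points $x_k$. Let $\alpha$ be the length of the arc from $x_3$ to $x_4$. Let $d_k$ be the distance from its midpoint to $x_k$, so that $d_1,d_2\ge d_3=d_4\asymp\alpha$. Integrating along the ray through the midpoint gives
\begin{equation}\label{eq:diskbound}
 |\widehat T(0)|\le C\Delta^{3/4}\int_0^\infty s^4\prod_k(|1-s|+d_k)^{-3/2}ds
 \le C\Delta^{3/4}\alpha^{-2}(d_1d_2)^{-3/2}.
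\end{equation}
Since $|x_k-x_l|\le2d_k$ for $k\le2<l$, this is at most $C|x_1-x_2|^{3/4}|x_3-x_4|^{-5/4}$. Let $\varrho_t$ be the conformal radius of $\HH_t$ at $\zeta$. In the original coordinates the last bound reads
\begin{equation}\label{eq:crude}
 |X_t|\le CH_{\HH_t}(x_1,x_2)^{5/8}|Q_{\HH_t}(\zeta)|\le C\varrho_t^{-2},
\end{equation}
where $Q_{\HH_t}$ refers to the points $x_1,x_2$.

Let $Y_t$ be the modulus of \eqref{eq:product} with exponents $\frac34,\frac34,-\frac74,-\frac74$ at $x_1,x_2,\zeta,\bar\zeta$. That product has constant argument, so $Y$ is a positive local martingale. Up to a constant, $Y_t$ is obtained from $\varrho_t^{-35/12}\Delta^{3/4}$, with $\Delta$ computed in the disk, by the same boundary factors as $X_t$. Hence \eqref{eq:diskbound} also gives
\begin{equation}\label{eq:fine}
 |X_t|\le C_c\,\varrho_t^{11/12}\,Y_t\qquad\text{when }\alpha_t\ge c .
\end{equation}

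Next we find $X_\infty$. If $\zeta\notin\Omega$, then $Q_{\HH_t}(\zeta)\to0$, and $X_t\to0$ by \eqref{eq:crude}. If $\zeta\in\Omega$, then $\alpha_t\to0$ and the contour is pinched between $x_3$ and $x_4$. We have $\int_\RR(s^2+\varepsilon^2/4)^{-3/2}ds=8\varepsilon^{-2}$. So, as $x_4-x_3\to0$ in \eqref{eq:formula},
\[
 (x_4-x_3)^{5/4}\,\widehat T(\zeta)\longrightarrow
 \frac{(x_2-x_1)^{3/4}}{(\zeta-x_1)^2(\zeta-x_2)^2}=H_\HH(x_1,x_2)^{5/8}Q_\HH(\zeta).
\]
By covariance, $X_\infty=\mathbf 1_\Omega(\zeta)H_\Omega(x_1,x_2)^{5/8}Q_\Omega(\zeta)$. It remains to show that $X_0=\EE X_\infty$.

In the time $s=-\log\varrho_t$, the angle satisfies $d\alpha=\sqrt{8/3}\,dB-\frac23\cot(\alpha/2)\,ds$ \cite{SW}. The drift is negative on $(0,\pi)$. So $\alpha$ stays in $(0,c)$ for a unit of time with probability at most $Cc$. Let $\tau_n$ be the first time at which $\varrho_t\le e^{-n}$ and $\alpha_t\ge c$, and put $\tau_n=\infty$ if there is none. Then $\PP[\varrho_{\tau_n}<e^{-n-k}]\le(Cc)^k$ for large $n$. For small $c$, \eqref{eq:crude} shows that $\sup_{t\le\tau_n}|X_t|$ is integrable. Therefore
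\[
 X_0=\EE[X_\infty;\tau_n=\infty]+\EE[X_{\tau_n};\tau_n<\infty].
\]
By \eqref{eq:fine}, the last term is at most $Ce^{-11n/12}Y_0$ in modulus. Almost surely $\tau_n=\infty$ for all large $n$, and dominated convergence completes the proof.
\end{proof}

\begin{proposition}\label{prop:critical}
In every simply connected domain with four marked prime ends, $\Lambda_{j+1}(iv;1)=\Lambda_j(v;1)$ for all smooth compactly supported $v$.
\end{proposition}

\begin{proof}
By covariance it suffices to take $j=1$ in $\HH$. Only the lower limit of integration in \eqref{eq:formula} depends on $\bar\zeta$, so
\[
 \db T_j(\zeta)=-\frac{\Delta^{3/4}}{8i\,P(\zeta)^2}(\zeta-\bar\zeta)^4S_j(\bar\zeta).
\]
The branch $S_1$ is positive to the left of $x_4$, and $S_2$ is positive to its right. Continuing $(z-x_4)^{-3/2}$ below $x_4$ shows that $S_2=-iS_1$ in the lower half-plane. Thus $i\,\db T_2=\db T_1$. Now integrate by parts in \eqref{eq:T}.
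\end{proof}

\section{Localization and the weighted identity}

A test functional depends only on the union of the curves. It hardly changes when the curves are reconnected inside a small disk. This lets us extend Proposition \ref{prop:critical}. Constants in this section may depend on $F$.

\begin{lemma}\label{lem:exit}
Let $\eta$ be four disjoint arms to $\overline B(w,2r)$, and suppose that $R\ge16r$ and $B(w,R)\subset D$. Under $M_j^\eta/|M_j^\eta|$, the probability that one of the curves leaves $B(w,R)$ is at most $Cr/R$.
\end{lemma}

\begin{proof}
Consider first one $\SLE_{8/3}$ in $D\setminus\eta$ between any two tips, and let $\theta$ be as in Section \ref{sec:variation}. The chord of $B(w,2r)$ joining these tips separates the two boundary arcs. Let $\vartheta$ equal $\theta$ on one side of the chord and $\pi-\theta$ on the other, so that $\vartheta$ vanishes on the boundary. Extended by zero, $\vartheta$ is subharmonic outside $\overline B(w,2r)$.

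The arms join this disk to $\partial D$, so Beurling's estimate gives $\vartheta\le C(r/R)^{1/2}$ outside $B(w,R/4)$. By Caccioppoli's inequality, $\cE(\CC\setminus B(w,R/2))\le Cr/R$. By Lemma \ref{lem:energy}(iii), the single curve leaves $B(w,R)$ with probability at most $Cr/R$.

We may assume that $r/R$ is small. By restriction, replacing $D\setminus\eta$ by the component of $B(w,R)\setminus\eta$ containing $w$ changes each of the six numbers $\log H_{kl}$ by $O(r/R)$. By \eqref{eq:mass}, it also changes $\log|M_j^\eta|$ by $O(r/R)$. The ratio of the two masses is the probability that both curves stay in $B(w,R)$.
\end{proof}

\begin{proposition}\label{prop:local}
For every test functional $F$ and every $v\in C_c^\infty(D)$,
\begin{equation}\label{eq:local}
 \Lambda_{j+1}(iv;F)=\Lambda_j(v;F).
\end{equation}
If $v$ is supported in $B(w,r)$ and $U=\overline B(w,2r)\subset D$, then
\begin{equation}\label{eq:pathwise}
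 |\cD_j(v)|\le C\|\nabla v\|_\infty\,\mathbf 1\{\gamma_{j+2}\cap U\ne\varnothing\}\,\mu_\Omega[\gamma_j\cap U\ne\varnothing].
\end{equation}
\end{proposition}

\begin{proof}
Let $v$ be supported in $B(w,r)$. If $\gamma_{j+2}$ misses $U$, then $\psi_t(\Omega)=\Omega$. In any case, the restriction of $\mu_{\psi_t(\Omega)}$ to curves that miss $U$ does not depend on $t$. Decompose the remaining curves by their two arms to $U$, using \eqref{eq:markov}. The flow does not move these arms.

In the domain left after removing the arms, $B(w,2r)$ meets only one boundary arc, the one containing $\psi_t(\gamma_{j+2})$. By Lemma \ref{lem:energy}(i), $\cE(\supp v)\le C$ there, for every $t$. So in that domain Lemma \ref{lem:variation} holds with
\begin{equation}\label{eq:hu}
 |h(v)|\le C\|\nabla v\|_\infty,\qquad \sup|u|\le C\|\nabla v\|_\infty(r+J).
\end{equation}
These bounds hold at all times. With Lemma \ref{lem:energy}(ii), they dominate the difference quotients by a constant times the mass at $t=0$. We may therefore differentiate under the integral over the arms. This gives \eqref{eq:pathwise}. Decomposing $\gamma_{j+2}$ as well, we get from \eqref{eq:arms}
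\[
 \Lambda_j(v;F)=\int m(d\eta)\int\bigl(h(v)F+F'(u)\bigr)\,dM_j^\eta ,
\]
where $F$ is evaluated on the union of $\eta$ and the two remaining curves.

Put $R=r^{1/3}$, and let $w$ range over a fixed compact subset of $D$, with $r$ small. If the remaining curves stay in $B(w,R)$, then $|F-F(\eta)|\le CR$. Lemma \ref{lem:exit}, Lemma \ref{lem:energy}(iii) and Jensen's inequality give
\[
 \int\bigl(|F-F(\eta)|+r+J\bigr)\,dM_j^\eta\le C\bigl(R+(r/R)^{1/2}\bigr)|M_j^\eta|\le Cr^{1/3}|M_j^\eta| .
\]
Write $\Lambda_j^\eta$ for the force in $D\setminus\eta$. By \eqref{eq:hu} and \eqref{eq:fourarm},
\[
 \Lambda_j(v;F)=\int F(\eta)\,\Lambda_j^\eta(v;1)\,m(d\eta)+O\bigl(\|\nabla v\|_\infty\,r^{1/3+35/12}\bigr).
\]
The measure $m$ does not depend on $j$. By Proposition \ref{prop:critical}, the main term is unchanged when $(j,v)$ is replaced by $(j+1,iv)$.

A general $v\in C_c^\infty(D)$ is a sum of $O(r^{-2})$ fields of this kind, each with gradient $O(r^{-1})$. By linearity, the two sides of \eqref{eq:local} differ by $O(r^{-3+1/3+35/12})=O(r^{1/4})$. Let $r\to0$.
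\end{proof}

\section{Boundary pressure and the dense limit}

Choose a Whitney partition of unity $(\chi_m)$ of $D$. That is, $\chi_m$ is supported in $B(w_m,r_m)$, with $4r_m\le\dist(w_m,\partial D)\le Cr_m$ and $|\nabla\chi_m|\le C/r_m$, and the disks have bounded overlap. By \eqref{eq:pathwise},
\[
 |\cD_j(\chi_mv)|\le C\|v\|_{C^1}\,y_m/r_m ,
\]
where $y_m$ depends on $\gamma_{j+2}$, and $\int y_m\,d\mu_{j+2}$ is the $M_j$-measure of the event that both curves meet $\overline B(w_m,2r_m)$. By $M_j\le\mu_j\otimes\mu_{j+2}$ and \eqref{eq:onepoint}, this measure is at most $Cr_m^4/\min_k|w_m-a_k|^2$. The indices with $r_m\asymp r$ therefore contribute $O(r)$ to the integral in
\begin{equation}\label{eq:summable}
 \int\sum_m\frac{y_m}{r_m}\,d\mu_{j+2}<\infty .
\end{equation}

Let $\mathcal V$ be the set of $v\in C_c^\infty(\CC)$ that are holomorphic near the four marked points and vanish at them. After a cutoff outside $\overline D$, it contains the admissible fields. For $v\in\mathcal V$, define the boundary part of the variation by
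\[
 \omega_j(v)=\cD_j(v)-\sum_m\cD_j(\chi_mv).
\]

\begin{lemma}\label{lem:positive}
For almost every $\gamma_{j+2}$ the following holds. If $v\in\mathcal V$ and $v\cdot n\ge0$ on $\partial D\setminus I_{j+2}$, then $\omega_j(v)\ge0$.
\end{lemma}

\begin{proof}
Assume $\sum y_m/r_m<\infty$. Let $\varphi_s$ be a cutoff with values in $[0,1]$ and gradient $O(1/s)$, equal to $1$ near the endpoints of $\gamma_{j+2}$ and supported within distance $s$ of them. As $s\to0$, the fields $\varphi_sv$ are bounded in $C^1$ and tend uniformly to zero, and $\cE(\supp\varphi_s)\to0$. So $\cD_j(\varphi_sv)\to0$ by Lemma \ref{lem:variation}. Also $\sum_m|\cD_j(\chi_m\varphi_sv)|$ is bounded by a tail of the convergent series. Hence $\omega_j(\varphi_sv)\to0$, and we may assume that $v$ vanishes near these endpoints.

Then $\gamma_{j+2}\cap\supp v$ is compact in $D$. For small $r$, every field $\chi_mv$ with $r_m<r$ vanishes near $\partial\Omega$, so its flow preserves $\Omega$. Thus $\omega_j(v)=\cD_j(\tilde v)$, where $\tilde v=(1-\sum_{r_m\ge r}\chi_m)v$. The field $\tilde v$ vanishes near $\gamma_{j+2}$ and points weakly outward on the rest of $\partial\Omega$. So its flow satisfies $\Omega\subset\psi_t(\Omega)$ for $t\ge0$.

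Let $\Omega^s$ be $\Omega$ together with the part of $\psi_t(\Omega)$ within distance $s$ of $a_j$ or $a_{j+1}$. By restriction, $\mu_{\Omega^s}\le\mu_{\psi_t(\Omega)}$. By the maximum principle, $H_{\Omega^s}\ge H_\Omega$ at the marked points. As $s\to0$, the Riemann maps onto $\Omega^s$ converge uniformly to that onto $\Omega$, so the SLE laws converge. Since $F\ge0$ is continuous, $\int F\,d\mu_\Omega\le\int F\,d\mu_{\psi_t(\Omega)}$. Therefore $\cD_j(\tilde v)\ge0$.
\end{proof}

\begin{lemma}\label{lem:fields}
There is a real analytic function $k$ on $\partial D$, with simple zeros at the marked points, such that the following holds. For every real analytic $q$ with $\int qk\,ds=0$, some admissible $v$ has $v\cdot n=qg$.
\end{lemma}

\begin{proof}
A conformal map multiplies normal components by a positive analytic function, so we may work in $\DD$. Put $v=zV$, where $V$ is holomorphic near $\overline\DD$ and $\Re V=qg$ on the circle. Then $v\cdot n=qg$, and $v$ is tangent at the marked points. By adding an infinitesimal automorphism of $\DD$, we make $v$ vanish at $a_1,a_2,a_3$.

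Choose $c\ne0$ so that $Q(z)=c/\prod_l(z-a_l)$ has $z^2Q$ real on the circle. The principal value of $\oint vQ\,dz$ is $\pi i$ times the residue of $vQ$ at $a_4$. This residue is real, because $v(a_4)$ is tangent. Taking imaginary parts, we see that $v(a_4)=0$ exactly when $\int qg\,z^2Q\,ds=0$. So $k=gz^2Q$ has the required properties.
\end{proof}

Since $k$ changes sign, there is a strictly positive analytic $q_+$ with $\int q_+k\,ds=0$. Let $v_+$ be the corresponding admissible field.

\begin{proof}[Proof of Theorem \ref{thm:identity}]
Fix a test functional $F$. For real analytic $q$, extend $qg\,n$ holomorphically to a neighborhood of $\partial D$ and cut it off. This gives $v\in\mathcal V$ with $v\cdot n=qg$. By Lemma \ref{lem:positive}, $\omega_j(v)$ depends only on $q$, and is nonnegative if $q\ge0$ off $I_{j+2}$. In particular $|\omega_j(v)|\le C_q\,\omega_j(v_+)$. The latter is $\mu_{j+2}$-integrable, by \eqref{eq:summable} and Lemma \ref{lem:variation} with $u=v_+$.

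Hence $q\mapsto\int\omega_j(v)\,d\mu_{j+2}$ is integration against a finite positive measure $\nu_j^F$ carried by $\partial D\setminus I_{j+2}$. For admissible $v$, the definition of $\omega_j$ gives
\begin{equation}\label{eq:KF}
 \sum_m\Lambda_j(\chi_mv;F)=\int\Bigl(F'(v)-\frac58\Re\bigl(v'(a_j)+v'(a_{j+1})\bigr)F\Bigr)dM_j-\int\frac{v\cdot n}g\,d\nu_j^F .
\end{equation}
By Proposition \ref{prop:local}, the left side is invariant under $(j,v)\mapsto(j+1,iv)$. Applying this twice shows that it changes sign under $j\mapsto j+2$.

Now let $\delta\to0$ in $F=\Phi(\ell^\delta)$. In $F'(v)$ only $\gamma_j$ moves. If $\gamma_{j+2}$ were absent, the change of variables $z\mapsto\psi_t(z)$ would give for the derivative of $\ell^\delta$ the value
\[
 \delta^{-2/3}\int_{\{s\le1\}}\Bigl(\bigl(2b(s)+sb'(s)\bigr)\Re v'(z)+O(\delta)\Bigr)dA(z),
 \qquad s=\dist(z,\gamma_j)/\delta .
\]
By \eqref{eq:minkowski} and an integration by parts in $s$, this tends to $\frac43\int_{\gamma_j}\Re v'\,d\ell$ in $L^1$.

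The presence of $\gamma_{j+2}$ changes the derivative by at most $C\delta^{-5/3}$ times the area of the set of points within $\delta$ of both curves. Apply \eqref{eq:fourarm} at distance greater than $\sqrt\delta$ from $\partial D$. At smaller distance, apply \eqref{eq:onepoint} to a curve with no endpoint nearby. The mean area is then $O(\delta^{47/24}+\delta^{11/6})=o(\delta^{5/3})$. Thus
\[
 F'(v)\longrightarrow\frac43\Phi'(\ell(\Gamma))\int_{\gamma_j}\Re v'\,d\ell,\qquad
 F\longrightarrow\Phi(\ell(\Gamma))\qquad\text{in }L^1(M_j).
\]

Adding \eqref{eq:KF} for $j$ and $j+2$, with $v=v_+$, shows that the masses of the $\nu_j^F$ stay bounded. Pass to weak subsequential limits; they still vanish on the open arcs $I_{j+2}$. Finally take $\Phi(s)=\exp(\lambda L\tanh(s/L))$ and let $L\to\infty$ in the same way. Theorem \ref{thm:exp} provides the domination. In the limit, the right side of \eqref{eq:KF} becomes $K_j(v)$, and both symmetries persist.
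\end{proof}

It remains to let $\lambda$ tend to infinity.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\bar\nu_j=\nu_j/(\lambda^{3/2}Z_j(\lambda))$. Let $q$ be analytic with $\int qk\,ds=0$. Lemma \ref{lem:fields}, the relation $K_j+K_{j+2}=0$, and \eqref{eq:lln} give
\[
 \int q\,d(\bar\nu_j+\bar\nu_{j+2})\longrightarrow\Pi\int qg\,ds .
\]
The choice $q=q_+$ shows that the $\bar\nu_j$ have bounded mass. Take a sequence $\lambda\to\infty$ along which $p_\lambda\to p$ and every $\bar\nu_j$ converges weakly.

The limit of $\bar\nu_j+\bar\nu_{j+2}$ must be $(\Pi g+ck)\,ds$ for some real $c$. This measure is positive. But $g$ has a double zero at $a_1$ and $k$ a simple one, so $c=0$. Hence the limit of $\bar\nu_j$ is $\Pi u_jg\,ds$, where
\begin{equation}\label{eq:u}
 0\le u_j\le1,\qquad u_j=0\text{ on }I_{j+2},\qquad u_j=1-u_{j+2}=1\text{ on }I_j .
\end{equation}

Let $\phi:D\to\DD$ be conformal, and for $r>0$ put
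\[
 v_r(z)=\prod_{l=1}^4\Bigl(\frac{1-\phi(z)/\phi(a_l)}{1+r-\phi(z)/\phi(a_l)}\Bigr)^2 .
\]
Every complex multiple of $v_r$ is admissible. On $\overline D$ we have $|v_r|\le1$, and $v_r\to1$ away from the marked points as $r\to0$. Also $|v_r'(z)|\le C\sum_lr(r+|z-a_l|)^{-2}$. Summing \eqref{eq:density} over dyadic radii gives
\[
 \limsup_{\lambda\to\infty}\lambda^{-1/2}\,\EE_\lambda\int_\Gamma|v_r'|\,d\ell\le Cr^{1/3}
\]
in both link patterns.

By \eqref{eq:identity}, $K_1(-iv_r)=K_2(v_r)$. Divide by $\Pi\lambda^{3/2}(Z_1+Z_2)$ and let $\lambda\to\infty$ along our sequence. We obtain
\[
 p\int u_1\,(-iv_r)\cdot n\,ds=(1-p)\int u_2\,v_r\cdot n\,ds+O(r^{1/3}).
\]
Since $n\,ds=dy-i\,dx$, letting $r\to0$ yields
\[
 p\oint u_1\,dx=(1-p)\oint u_2\,dy .
\]
Together with \eqref{eq:u}, this is \eqref{eq:main}.

For the convex domains $D_n$, each coordinate is monotone on boundedly many pieces of the boundary, and the arcs $I_j$ converge to the sides of the rectangle. So both integrals in \eqref{eq:main} tend to zero, while $\Re(a_2-a_1)\to L_1$ and $\Im(a_3-a_2)\to L_2$. This proves \eqref{eq:kirchhoff}.
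\end{proof}

\section{A consequence and the remaining problem}

\begin{corollary}[Exclusion of $\kappa<8$]
There is no $\kappa\in(0,8)$ for which, in every analytic domain, $Z_1(\lambda)/Z_2(\lambda)$ converges as $\lambda\to\infty$ to the ratio of the two pure partition functions of $\SLE_\kappa$. The same holds along any sequence of values of $\lambda$ tending to infinity.
\end{corollary}

\begin{proof}
With $\xi$ as in \eqref{eq:mass}, that ratio is $(\xi/(1-\xi))^{8/\kappa-1}\mathsf F_\kappa(\xi)/\mathsf F_\kappa(1-\xi)$. Here $\mathsf F_\kappa={}_2F_1(\frac4\kappa,1-\frac4\kappa;\frac8\kappa;\cdot)$ is continuous and positive on $[0,1]$ \cite{Dub,Z2}. For a rectangle, $\xi$ decays exponentially in $L_1/L_2$. So the ratio differs from $L_2/L_1$ for long rectangles, and \eqref{eq:kirchhoff} gives the claim.
\end{proof}

\begin{remark}[Other domains]
We expect $Z_1/Z_2$ to converge, in every domain, to the extremal distance between $I_1$ and $I_3$. The proof above does not determine $u_1$ on $I_2\cup I_4$, where both curves can press on the boundary. In a rectangle these arcs carry no vertical force, so this information is not needed. The general case, and the convergence of the curves to $\SLE_8$, are not settled here.
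\end{remark}

\section*{Use of artificial intelligence}
This paper, including its proofs, was produced by an AI system. It has not been refereed.

\end{document}
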